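\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}

\title[Resonant wave systems with large data]
{Global well-posedness and scattering for resonant wave systems with large data in the critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Three-wave interaction; Raman and Brillouin scattering; Global well-posedness; Scattering; Critical regularity}

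\begin{document}

\begin{abstract}
We study the three-wave system with transverse diffraction which models stimulated Raman and Brillouin backscattering in three space dimensions. This system is $L^2$-critical and has no coercive Hamiltonian. We prove global well-posedness for all data in $L^2(\R^3)$, together with persistence of regularity. In the absence of damping, every solution scatters and obeys a space-time bound that depends only on its $L^2$ norm. The result extends to any finite network of such interactions with a positive conserved energy, and to transversal networks without diffraction in the plane.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the Cauchy problem for the three-wave system
\begin{equation}\label{three}
\begin{cases}
(\p_t+c_1\p_z-ia_1\Delta_y+\nu_1)u_1=-i\gamma\,u_2u_3,\\
(\p_t+c_2\p_z-ia_2\Delta_y+\nu_2)u_2=-i\overline{\gamma}\,u_1\overline{u_3},\\
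(\p_t+c_3\p_z-ia_3\Delta_y+\nu_3)u_3=-i\overline{\gamma}\,u_1\overline{u_2},\\
(u_1,u_2,u_3)|_{t=0}=\varphi\in L^2(\R^3;\C^3),
\end{cases}
\end{equation}
where $x=(z,y)\in\R\times\R^2$, the speeds $c_j$ and the diffraction coefficients $a_j$ are real constants, and $\gamma$, $\nu_j$ are bounded measurable functions of $(t,x)$. Our goal is to decide whether large solutions exist for all time, and to describe them as $t\to\pm\infty$.

The system \eqref{three} is the standard envelope model for Raman and Brillouin backscattering of a laser beam in a plasma; see \cite{BSWL98}, \cite{Pat26}. Here $u_1$ is the incident light, $u_2$ is the backscattered light, and $u_3$ is an electron plasma wave or an ion acoustic wave, so that $c_2<c_3<c_1$. The functions $\nu_j$ describe damping and detuning, and $\gamma$ contains the phase mismatch. When $\nu_j=0$, the Manley--Rowe quantities $\|u_1\|_{L^2}^2+\|u_2\|_{L^2}^2$ and $\|u_1\|_{L^2}^2+\|u_3\|_{L^2}^2$ are conserved. If in addition $\gamma$ is constant, the scaling
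\[
u(t,z,y)\mapsto\lambda^2u(\lambda^2t,\lambda^2z,\lambda y)
\]
preserves both the system and the $L^2(\R^3)$ norm. The problem is thus $L^2$-critical, and the $L^2$ bound does not by itself rule out collapse. The Hamiltonian does not help, since its leading part in $z$ is of first order and has no sign.

We begin with some results on related equations. If $\Delta_y$ is replaced by the full Laplacian, one obtains quadratic Schr\"odinger systems, which also occur as models of Raman amplification \cite{CC04}. These are $L^2$-subcritical in dimensions at most three, where the argument of Tsutsumi \cite{Ts87} gives global solutions. In the critical dimension four, solitary waves and blow-up occur; see Hayashi, Ozawa, and Tanaka \cite{HOT13}. For quadratic transport systems on the line with a null condition, Tartar \cite{Ta80} constructed global solutions that are small in the critical space; see also \cite{BS20}. Large solutions of one-dimensional discrete kinetic models were obtained by Tartar from the entropy, and by Beale \cite{Be86} and Bony \cite{Bo87} from the conservation of both mass and momentum.

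We turn to the three-wave system itself. In one dimension there is no diffraction, and the Manley--Rowe relations lead to global bounded solutions; see \cite{Ra12}. The one-dimensional Brillouin problem on an interval, known as the Boyd--Kadomtsev system, was analyzed by Sentis \cite{Se09} and by M\'etivier and Sentis \cite{MS13}. In several dimensions without diffraction, the constant coefficient three-wave system and certain $N$-wave systems are integrable, and they were solved for regular decaying data by Kaup \cite{Ka80} and by Sung and Fokas \cite{SF91}. Cheng and Segur \cite{CS16} raised the regularity problem in the periodic setting and treated the case of three equal velocities. For the three-dimensional model with diffraction, local conservation laws were recently derived by Patel et al.\ \cite{Pat26}. We know of no earlier global existence theorem for \eqref{three} with large data, even smooth data.

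Our first result settles this problem. The space $S(I)$ is of Strichartz type and is defined in Subsection~\ref{spaces}.

\begin{thm}\label{thm1}
Let $c_1,c_2,c_3$ be distinct, and suppose that at most one of $a_1,a_2,a_3$ vanishes. Then \eqref{three} is globally well-posed in $L^2(\R^3)$. If $\nu_1=\nu_2=\nu_3=0$, then every solution scatters in $L^2(\R^3)$ in both time directions, and
\[
\|u\|_{S(\R)}\le\exp\exp\big(C(1+\|\varphi\|_{L^2}^2)\big).
\]
\end{thm}

The proof uses only one conservation law, and therefore applies to any number of waves. Let $x=(z,y)\in\R\times\R^{d-1}$, and consider
\begin{equation}\label{gen}
\begin{cases}
(\p_t+v_j\cdot\nabla_x-ia_j\Delta_y)u_j=Q_j(u)+(Vu)_j,\qquad 1\le j\le n,\\
u|_{t=0}=\varphi\in L^2(\R^d;\C^n),
\end{cases}
\end{equation}
where $v_j\in\R^d$, $a_j\in\R$, and
\[
Q_j(u)=\sum_{k,l=1}^nB_{jkl}(t,x)[u_k,u_l].
\]
The $B_{jkl}(t,x)$ are real-bilinear maps $\C\times\C\to\C$ with bounded measurable coefficients, and $V(t,x)$ is a real-linear map of $\C^n$ with $V\in L^1_{\rm loc}(\R;L^\infty_x)$. We assume that there are constants $\omega_j>0$ such that
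\begin{equation}\label{cons}
\sum_{j=1}^n\omega_j\RE\big(\overline{u_j}\,Q_j(u)\big)=0
\qquad\text{for all }u\in\C^n\text{ and a.e. }(t,x).
\end{equation}
Let $c_j$ be the $z$-component of $v_j$, and call $(j,k,l)$ a \emph{triad} if $B_{jkl}\not\equiv0$. We treat two cases.
\begin{enumerate}
\item[(A1)] $d=3$. In each triad, $c_j,c_k,c_l$ are distinct and at most one of $a_j,a_k,a_l$ vanishes.
\item[(A2)] $d=2$ and all $a_j$ vanish. In each triad, the points $v_j,v_k,v_l$ are not collinear.
\end{enumerate}
Both cases are $L^2$-critical. Different triads may share waves, as happens when Raman and Brillouin scattering compete for one beam. We write $U_j(t)=e^{t(-v_j\cdot\nabla_x+ia_j\Delta_y)}$ and $U(t)=\operatorname{diag}(U_j(t))$.

\begin{thm}\label{thm2}
Assume \eqref{cons} and either {\rm (A1)} or {\rm (A2)}.
\begin{enumerate}
\item[(i)] For every $\varphi\in L^2$, \eqref{gen} has a unique solution $u\in C(\R;L^2)$ which belongs to $S(I)$ for all compact intervals $I$. The map $\varphi\mapsto u$ is real analytic from $L^2$ to $C(I;L^2)\cap S(I)$.
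\item[(ii)] Suppose that all $x$-derivatives of $B_{jkl}$ are bounded and all $x$-derivatives of $V$ lie in $L^1_{\rm loc}(\R;L^\infty_x)$. If $m\in\mathbb N$ and $\varphi\in H^m$, then $u\in C(\R;H^m)$.
\item[(iii)] If $V\in L^1(\R;L^\infty_x)$, then $U(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$. If $V=0$, then
\begin{equation}\label{bound}
\|u\|_{S(\R)}\le\exp\exp\big(C(1+\|\varphi\|_{L^2}^2)\big),
\end{equation}
where $C$ depends only on $n$, $v_j$, $a_j$, $\omega_j$, and $\max\|B_{jkl}\|_{L^\infty}$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm1} is the case $n=3$, $(\omega_1,\omega_2,\omega_3)=(2,1,1)$ of (A1). In (A2), the point is that neither integrability nor any conservation law other than \eqref{cons} is assumed. Positivity of the weights is needed, because three-wave systems with a wave of negative energy blow up \cite{CS16}.

Let us explain why the one-dimensional arguments do not suffice. For \eqref{three} with $\nu_j=0$, the densities $\rho_j=\int|u_j|^2dy$ satisfy two conservation laws in $(t,z)$. The time derivative of the associated Bony functional is a multiple of the integral of
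\[
(c_1-c_2)\rho_1\rho_2+(c_3-c_1)\rho_1\rho_3+(c_3-c_2)\rho_2\rho_3.
\]
This has a sign only if $c_1$ lies between $c_2$ and $c_3$, which is false for backscattering. For \eqref{gen} there need not be a second conservation law at all.

We use instead the fact that every non-characteristic line in the $(t,z)$-plane can serve as an initial line. Such sideways estimates are classical for wave equations in one dimension; see, for example, \cite{Zu93}. On a timelike line the energy flux is indefinite, so it gives no bound. We therefore rotate the line about a point and cross one characteristic direction at a time. If the waves of all other speeds are small, the flux is definite up to a small error. This bounds the large wave, and that bound in turn keeps the other waves small. After a full turn, we find that around any point the interaction is bounded outside a bounded number of dyadic annuli. A covering argument, in the spirit of the selection of nested intervals by Bourgain \cite{Bou99}, then gives \eqref{bound}.

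\medskip
\noindent{\bf Notation.}
The symbol $A\lesssim B$ means $A\le CB$, where $C$ depends only on the quantities listed after \eqref{bound}. In a mixed Lebesgue norm, the rightmost integration is performed first. We put $\zeta_j=z-c_jt$. A line $\{\zeta_j=\mathrm{const}\}$ in the $(t,z)$-plane is called a \emph{$j$-characteristic}.

\medskip
Section~\ref{prelim} reduces the problem to an a priori estimate and contains the linear and bilinear bounds. The a priori estimate is proved in Section~\ref{apriori}, and Theorem~\ref{thm2} is proved in Section~\ref{final}.

\section{Preliminary}\label{prelim}

\subsection{Function spaces}\label{spaces}

Replacing $u_j$ by $\omega_j^{1/2}u_j$, we may assume that $\omega_j=1$. In case (A2), we rotate $\R^2$ so that $c_j\ne c_k$ whenever $v_j\ne v_k$. Then, in both cases,
\begin{equation}\label{distinct}
\text{the three speeds }c_j,c_k,c_l\text{ of a triad are distinct.}
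\end{equation}
We assume that there is at least one triad, since otherwise the system is linear. Let $B(f,g)$ be the symmetric real-bilinear map with $B(u,u)=Q(u)=(Q_j(u))_j$.

The following norms are taken along characteristics, as in \cite{Ta80}.

\begin{defn}
For a function $f$ on $\R^{1+d}$, put $f^{[j]}(t,x)=f(t,x+tv_j)$. We define $\|f\|_{S_j}$ and $\|f\|_{N_j}$ as the norms of $f^{[j]}$ in the spaces below.
\[
\begin{array}{l|l|l}
 & S_j & N_j\\ \hline
\text{(A1)},\ a_j\ne0 & L^2_zL^\infty_tL^2_y\cap L^2_zL^4_{t,y} & L^2_zL^{4/3}_{t,y}\\[2pt]
\text{(A1)},\ a_j=0 & L^2_zL^\infty_tL^2_y & L^2_zL^1_tL^2_y\\[2pt]
\text{(A2)} & L^2_xL^\infty_t & L^2_xL^1_t
\end{array}
\]
For $\Omega\subset\R^2$, let $\|f\|_{S_j(\Omega)}=\|\mathbf 1_\Omega(t,z)f\|_{S_j}$, and for a vector $u$ let $\|u\|_{S(\Omega)}=\sum_j\|u_j\|_{S_j(\Omega)}$. We define $N_j(\Omega)$ and $N(\Omega)$ in the same way. For a time interval $I$, we write $S(I)$ and $N(I)$ when $\Omega=I\times\R$.
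\end{defn}

Let $N_j^*$ be the mixed norm whose exponents are conjugate to those of $N_j$. Then
\begin{equation}\label{dual}
\|G\|_{N_j}=\sup_{\|g\|_{N_j^*}\le1}\int|Gg|\,dtdx,
\qquad \|g\|_{N_j^*}+\|g\|_{L^\infty_tL^2_x}\lesssim\|g\|_{S_j}.
\end{equation}
All exponents in $N_j$ are finite. Hence $C_0^\infty$ is dense in $N_j$, and dominated convergence holds in $N_j$.

Put $\D_{t_0}G(t)=\int_{t_0}^tU(t-t')G(t')\,dt'$. For a compact interval $I$, let $Z(I)=C(I;L^2)\cap S(I)$. A solution on $I$ means a function in $Z(I)$ which satisfies the Duhamel formula. This makes sense by Lemmas~\ref{linear} and~\ref{bilinear} below.

The heart of the paper is the following estimate.

\begin{prop}\label{key}
There exists $C\ge1$ with the following property. Let $M\ge1$, let $I$ be a compact interval, and let $u\in Z(I)$ solve
\begin{equation}\label{forced}
(\p_t+v_j\cdot\nabla_x-ia_j\Delta_y)u_j=Q_j(u)+F_j,\qquad 1\le j\le n.
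\end{equation}
If $\sup_{t\in I}\|u(t)\|_{L^2}^2\le M$ and $\|F\|_{L^1(I;L^2)}\le e^{-CM}$, then
\[
\|Q(u)\|_{N(I)}\le\exp\exp(CM).
\]
\end{prop}

\subsection{Linear and bilinear estimates}

We recall the Strichartz estimate on $\R^2$ (see \cite{KT98}). If $a\ne0$ and $(\p_t-ia\Delta_y)w=G+F$ on an interval $I'$, then for each $t_*\in I'$,
\begin{equation}\label{str}
\|w\|_{L^\infty(I';L^2)}+\|w\|_{L^4(I'\times\R^2)}
\le C_a\big(\|w(t_*)\|_{L^2}+\|G\|_{L^{4/3}(I'\times\R^2)}+\|F\|_{L^1(I';L^2)}\big).
\end{equation}

For a segment $\Gamma$ in the $(t,z)$-plane, we set
\[
\rho_j(t,z)=\|u_j(t,z,\cdot)\|_{L^2_y}^2,\qquad
\|u_j\|_\Gamma^2=\int_\Gamma\rho_j\,|d\zeta_j|,\qquad
\|u\|_\Gamma^2=\sum_j\|u_j\|_\Gamma^2.
\]
In particular, $\|u_j\|_\Gamma=0$ if $\Gamma$ lies on a $j$-characteristic. These traces are defined by means of the representative in (ii) below.

\begin{lemm}\label{linear}
Let $t_0\in I$, $\varphi\in L^2$, $G\in N(I)$, $F\in L^1(I;L^2)$, and
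\begin{equation}\label{rep}
u=U(t-t_0)\varphi+\D_{t_0}(G+F).
\end{equation}
\begin{enumerate}
\item[(i)] We have $u\in C(I;L^2)$ and $\|u\|_{S(I)}\lesssim\|\varphi\|_{L^2}+\|G\|_{N(I)}+\|F\|_{L^1L^2}$.
\item[(ii)] Along almost every $j$-characteristic, $u_j$ is continuous with values in $L^2_y$, and $\rho_j$ is absolutely continuous with derivative
\[
h_j=2\RE\int\overline{u_j}\,(G_j+F_j)\,dy\ \in L^1(I\times\R).
\]
\item[(iii)] Let $\Omega\subset I\times\R$ be compact and convex with nonempty interior, and let $\Gamma\subset\Omega$ be a segment. Then $\|u_j\|_\Gamma\le\|u_j\|_{S_j(\Omega)}$. If every $j$-characteristic which meets $\Omega$ also meets $\Gamma$, then
\begin{equation}\label{side}
\|u_j\|_{S_j(\Omega)}\lesssim\|u_j\|_\Gamma+\|G_j\|_{N_j(\Omega)}+\|F_j\|_{L^1L^2}.
\end{equation}
\end{enumerate}
\end{lemm}

\begin{proof}
The function $w=u_j^{[j]}$ solves $(\p_t-ia_j\Delta_y)w=G_j^{[j]}+F_j^{[j]}$. Here $z$ is only a parameter, and it labels the $j$-characteristics. If $a_j\ne0$, we apply \eqref{str} for each $z$. If $a_j=0$, we use
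\[
|w(t)|\le|w(t_*)|+\int_{I'}\big(|G_j^{[j]}|+|F_j^{[j]}|\big)\,dt'\qquad(t,t_*\in I')
\]
and take the norm in $y$. We then take the $L^2$ norm in $z$, using Minkowski's inequality for $F_j$. The choice $I'=I$, $t_*=t_0$ gives the bound in (i). The continuity statements and (ii) hold for smooth $\varphi$, $G$, $F$, and extend by density, using this bound and \eqref{dual}.

For \eqref{side}, let $I'$ be the interval of times at which the characteristic lies in $\Omega$, and let $t_*$ be the time at which it meets $\Gamma$. Finally, $I'$ has positive length for all but two of the characteristics which meet $\Omega$. By continuity, $\rho_j$ at a point of $\Gamma$ is bounded by its essential supremum over $I'$. This proves the first inequality in (iii).
\end{proof}

\begin{lemm}\label{bilinear}
For every triad $(j,k,l)$ and every measurable $\Omega\subset\R^2$,
\[
\|fg\|_{N_j(\Omega)}\lesssim\|f\|_{S_k(\Omega)}\|g\|_{S_l(\Omega)}.
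\]
In particular, $\|B(u,w)\|_{N(\Omega)}\lesssim\|u\|_{S(\Omega)}\|w\|_{S(\Omega)}$.
\end{lemm}

\begin{proof}
We may take $\Omega=\R^2$, and we argue by duality using \eqref{dual}. In case (A2), the vectors $(1,v_j)$, $(1,v_k)$, $(1,v_l)$ form a basis of $\R^3$. In this basis, the Loomis--Whitney inequality \cite{LW49} reads
\[
\int_{\R^3}|A_j(x-tv_j)A_k(x-tv_k)A_l(x-tv_l)|\,dtdx\lesssim\|A_j\|_{L^2}\|A_k\|_{L^2}\|A_l\|_{L^2}.
\]
It remains to take for $A_j,A_k,A_l$ the suprema in $t$ of the moduli of the three functions in their moving frames.

In case (A1), at least two members of the triad have nonzero diffraction coefficient, and $j$ is taken to be one of these two if $a_j\ne0$. After relabeling, it is enough to show that
\begin{equation}\label{tri}
\int|f_1f_2f_3|\,dtdx\lesssim
\|f_1^{[1]}\|_{L^2_zL^\infty_tL^2_y}\|f_2^{[2]}\|_{L^2_zL^4_{t,y}}\|f_3^{[3]}\|_{L^2_zL^4_{t,y}}
\end{equation}
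when $c_1,c_2,c_3$ are distinct. Set
\[
A_1(\zeta)=\|f_1^{[1]}(\cdot,\zeta,\cdot)\|_{L^\infty_tL^2_y},\qquad
A_i(\zeta)=\|f_i^{[i]}(\cdot,\zeta,\cdot)\|_{L^4_{t,y}}\quad(i=2,3).
\]
For $i=2,3$, put $H_i(t,z)=A_i(\zeta_i)^{-1/2}\|f_i(t,z,\cdot)\|_{L^4_y}$, with $H_i=0$ where $A_i(\zeta_i)=0$. Then
\[
\iint H_i^4\,dtdz=\|A_i\|_{L^2}^2,\qquad
\iint A_1(\zeta_1)^2A_i(\zeta_i)^2\,dtdz=\frac{\|A_1\|_{L^2}^2\|A_i\|_{L^2}^2}{|c_1-c_i|}.
\]
By H\"older's inequality in $y$, the left side of \eqref{tri} is at most
\[
\iint\big(A_1(\zeta_1)A_2(\zeta_2)\big)^{\frac12}\big(A_1(\zeta_1)A_3(\zeta_3)\big)^{\frac12}H_2H_3\,dtdz.
\]
We place each of the four factors in $L^4_{t,z}$ and obtain \eqref{tri}.
\end{proof}

The conservation law enters through the next lemma.

\begin{lemm}\label{flux}
Let $u\in Z(I)$ solve \eqref{forced}, with $\sup_t\|u(t)\|_{L^2}^2\le M$, $M\ge1$, and $\|F\|_{L^1L^2}\le1$. If $\Gamma\subset I\times\R$ is a segment of a line $z=z_0+ct$, then
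\[
\Big|\sum_j\operatorname{sgn}(c_j-c)\,\|u_j\|_\Gamma^2\Big|\le3M.
\]
\end{lemm}

\begin{proof}
Let $(t_1,z_1)$ and $(t_2,z_2)$ be the endpoints of $\Gamma$, with $t_1<t_2$. Put $W=\{t_1<t<t_2,\ z<z_0+ct\}$. Integrating Lemma~\ref{linear}\,(ii) along the $j$-characteristics in $W$, we get
\[
\int_{-\infty}^{z_2}\rho_j(t_2,z)\,dz-\int_{-\infty}^{z_1}\rho_j(t_1,z)\,dz
+\operatorname{sgn}(c_j-c)\|u_j\|_\Gamma^2=\iint_Wh_j\,dtdz.
\]
We sum over $j$. Each of the first two integrals then gives a number in $[0,M]$. By \eqref{cons}, the term $Q(u)$ cancels on the right side, which is therefore at most $2M^{1/2}\|F\|_{L^1L^2}\le2M$ in absolute value.
\end{proof}

\section{Proof of the a priori estimate}\label{apriori}

In this section we prove Proposition~\ref{key}. We set $B_{jkl}=0$ and $F=0$ for $t\notin I$, and continue $u$ as a free wave. Then $u$ solves \eqref{forced} on $\R$, we still have $\sup_t\|u(t)\|_{L^2}^2\le M$, and $\|u\|_{S(\R)}$ and $\|Q(u)\|_{N(\R)}$ are finite. We abbreviate $Q=Q(u)$.

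Let $p$ be the number of distinct values among $c_1,\dots,c_n$. By \eqref{distinct}, $p\ge3$. List the $2p$ vectors $\pm(1,c_j)$ in cyclic order as $e_1,\dots,e_{2p}$, with indices taken modulo $2p$. Fix unit vectors $f_\sigma$ whose directions lie strictly between those of $e_{\sigma-1}$ and $e_\sigma$. Since $(0,1)$ is not a characteristic direction, we can arrange that $f_1=(0,1)$. Let $\Sigma_\sigma$ be the closed sector spanned by $f_\sigma$ and $f_{\sigma+1}$; it contains $e_\sigma$. Given a center $O\in\R^2$, we put
\begin{align*}
\Gamma_\sigma(r,R)&=\{O+sf_\sigma:\ r\le s\le R\},\\
\Sigma_\sigma(r,R)&=\{O+X:\ X\in\Sigma_\sigma,\ r\le|X|\le R\},\\
\mathcal A_k&=\{O+X:\ 2^k\le|X|<2^{k+1}\},\qquad k\in\Z.
\end{align*}
The first two sets are empty if $r>R$.

The proof rests on two propositions. The first carries a bound across one characteristic direction.

\begin{prop}\label{cross}
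There exist $L\ge1$ and $C_1\ge1$ such that the following holds with $\eps=e^{-C_1M}$. Suppose that $\|F\|_{L^1L^2}\le\eps$. For any $O$, any $\sigma$, and any $0<r<R<\infty$ with $\|u\|_{\Gamma_\sigma(r,R)}\le\eps$, we have
\[
\|Q\|_{N(\Sigma_\sigma(Lr,R/L))}\le1,\qquad
\|u\|_{\Gamma_{\sigma+1}(Lr,R/L)}^2\lesssim M.
\]
\end{prop}

The second is a statement about measures in the plane.

\begin{prop}\label{measure}
Let $\mu$ be a finite positive absolutely continuous measure on $\R^2$, and let $K\in\mathbb N$. Suppose that for every center $O$ there is a set $\Lambda\subset\Z$ such that
\[
\#\Lambda\le K,\qquad \mu\Big(\R^2\setminus\bigcup_{k\in\Lambda}\mathcal A_k\Big)\le K.
\]
Then $\mu(\R^2)\le2K\cdot64^{2K+1}$.
\end{prop}

We first show how they imply the a priori estimate. Their proofs are given in Subsection~\ref{keyproofs}.

\begin{proof}[Proof of Proposition~\ref{key}]
Assume that $\|F\|_{L^1L^2}\le\eps$, and fix $O$. For a measurable subset $E$ of the ray $O+\R_+f_\sigma$, we call $\sum_j\int_E\rho_j|d\zeta_j|$ the flux through $E$. It is absolutely continuous with respect to arc length. We construct sets $\Lambda_1\subset\Lambda_2\subset\dots\subset\Z$ and numbers $K_\sigma\ge1$ such that
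\begin{equation}\label{ind}
\begin{gathered}
\#\Lambda_\sigma\le K_\sigma,\quad\text{and}\\
\text{the flux through }(O+\R_+f_\sigma)\setminus\textstyle\bigcup_{k\in\Lambda_\sigma}\mathcal A_k\text{ is at most }K_\sigma.
\end{gathered}
\end{equation}
The first ray lies in a time slice, so we can take $\Lambda_1=\emptyset$ and $K_1=M$.

Suppose that \eqref{ind} holds for some $\sigma$. The set in \eqref{ind} is a union of at most $K_\sigma+1$ intervals. We cut these into at most
\[
K_\sigma+1+\eps^{-2}K_\sigma\le3\eps^{-2}K_\sigma
\]
pieces, each with flux at most $\eps^2$. Let the endpoints of a piece be at distances $0\le r<R\le\infty$ from $O$. Proposition~\ref{cross} applies to this piece; when $r=0$ or $R=\infty$, we apply it to compact subintervals and use monotone convergence.

Form $\Lambda_{\sigma+1}$ by adding to $\Lambda_\sigma$, for each piece, all $k$ such that $[2^k,2^{k+1})$ meets $[r,Lr]$ or $[R/L,R]$. An endpoint $r=0$ or $R=\infty$ contributes nothing. Each piece adds a bounded number of indices. Every point of $O+\Sigma_\sigma$, other than $O$, which lies outside the annuli indexed by $\Lambda_{\sigma+1}$ belongs to $\Sigma_\sigma(Lr,R/L)$ for one of the pieces. Summing over the pieces, we obtain
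\begin{equation}\label{sector}
\|Q\|_{N((O+\Sigma_\sigma)\setminus\bigcup_{k\in\Lambda_{\sigma+1}}\mathcal A_k)}\le3\eps^{-2}K_\sigma,
\end{equation}
and also \eqref{ind} for $\sigma+1$ with $K_{\sigma+1}=CM\eps^{-2}K_\sigma$.

The sectors $\Sigma_1,\dots,\Sigma_{2p}$ cover the plane. Hence, with $\Lambda=\Lambda_{2p+1}$, \eqref{ind} and \eqref{sector} give
\begin{equation}\label{annuli}
\#\Lambda\le K,\qquad \|Q\|_{N(\R^2\setminus\bigcup_{k\in\Lambda}\mathcal A_k)}\le K
\end{equation}
for an integer $K\le e^{CM}$ which does not depend on $O$.

By \eqref{dual}, we can choose $g_j$ with $\|g_j\|_{N_j^*}\le1$ and $\int|Q_jg_j|\,dtdx\ge\frac12\|Q_j\|_{N_j}$. Define a finite absolutely continuous measure on the $(t,z)$-plane by
\[
\mu(E)=\sum_j\int_{E\times\R^{d-1}}|Q_jg_j|\,dtdzdy.
\]
Then $\mu(E)\le\|Q\|_{N(E)}$ for every $E$, and $\|Q\|_{N(\R)}\le2\mu(\R^2)$. Since \eqref{annuli} holds for every center, Proposition~\ref{measure} yields
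\[
\|Q\|_{N(\R)}\le4K\cdot64^{2K+1}\le\exp\exp(CM).\qedhere
\]
\end{proof}

\subsection{Proof of key propositions}\label{keyproofs}

\begin{proof}[Proof of Proposition~\ref{cross}]
\underline{Step 1: Geometry.}
Because $p\ge3$, the angle from $e_{\sigma-1}$ to $e_{\sigma+1}$ through $e_\sigma$ is less than $\pi$. Thus there are affine coordinates $(\alpha,\beta)$ with origin $O$ in which $e_{\sigma-1}$, $e_\sigma$, $e_{\sigma+1}$ are positive multiples of $(1,0)$, $(1,1)$, $(0,1)$. In these coordinates, $f_\sigma$ and $f_{\sigma+1}$ are positive multiples of $(1,\theta)$ and $(\theta',1)$, where $0<\theta,\theta'<1$.

Let $\J$ be the set of $j$ for which $(1,c_j)$ is parallel to $e_\sigma$, and write
\[
u'=(u_j)_{j\notin\J},\qquad u''=(u_j)_{j\in\J}.
\]
For $j\in\J$, the $j$-characteristics are the level sets of $\beta-\alpha$. No characteristic direction other than $e_\sigma$ lies in the open first quadrant. Hence, for $j\notin\J$, the $j$-characteristics can be oriented so that
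\begin{equation}\label{orient}
\dot\alpha\ge0\ge\dot\beta,\qquad(\dot\alpha,\dot\beta)\ne(0,0).
\end{equation}

The segment $\Gamma=\Gamma_\sigma(r,R)$ has the form $\{(s,\theta s):\kappa r\le s\le\kappa R\}$ for a constant $\kappa>0$. It is one side of the triangle
\[
\T=\{\alpha\ge\kappa r,\ \beta\le\theta\kappa R,\ \beta\ge\theta\alpha\}.
\]
On $\Sigma_\sigma$ we have $\beta\ge\theta\alpha$, and both $\alpha$ and $\beta$ are comparable to the distance from the vertex. Therefore
\begin{equation}\label{contain}
\Gamma_{\sigma+1}(Lr,R/L)\subset\Sigma_\sigma(Lr,R/L)\subset\T
\end{equation}
for a constant $L$ which depends only on the speeds.

Let $\Gamma'$ be the side of $\T$ on which $\beta=\theta\kappa R$. The function $\beta-\alpha$ attains its minimum $b_-$ and its maximum $b_+$ on $\T$ at the two endpoints of $\Gamma'$. Put $\T_b=\T\cap\{\beta-\alpha\le b\}$. We record two facts.
\begin{enumerate}
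\item[(a)] If $j\notin\J$, every $j$-characteristic which meets $\T_b$ meets $\Gamma\cap\T_b$.
\item[(b)] If $j\in\J$, every $j$-characteristic which meets $\T$ meets $\Gamma'$.
\end{enumerate}
Fact (b) follows from the choice of $\Gamma'$. For (a), follow the characteristic from a point of $\T_b$ with the orientation \eqref{orient}. The inequalities $\alpha\ge\kappa r$, $\beta\le\theta\kappa R$, and $\beta-\alpha\le b$ remain true, while $\beta-\theta\alpha$ decreases strictly until it reaches zero.

\medskip
\noindent\underline{Step 2: The estimate in one strip.}
Set
\[
Y(b)=\eps+\|Q\|_{N(\T_b)},\qquad b_-\le b\le b_+.
\]
This function is nondecreasing, it is continuous by dominated convergence, and $Y(b_-)=\eps$. Below, $C_0\ge1$ is a sufficiently large constant that depends only on the constants in Lemmas~\ref{linear} and~\ref{bilinear} and on $n$. We put $\eta=(9C_0^3)^{-1}$. By (a) and \eqref{side},
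\begin{equation}\label{small}
\|u'\|_{S(\T_b)}\le C_0Y(b).
\end{equation}

Choose $b_-=b_0<b_1<\dots<b_q=b_+$ so that the norm of $u''$ on the segment $\Gamma'\cap\{b_i\le\beta-\alpha\le b_{i+1}\}$ equals $\eta$ for $i<q-1$, and is at most $\eta$ for $i=q-1$. Let $b_i<b\le b_{i+1}$ and $\Omega=\T\cap\{b_i\le\beta-\alpha\le b\}$. By (b) and \eqref{side},
\[
\|u''\|_{S(\Omega)}\le C_0\big(\eta+Y(b)\big).
\]
By \eqref{distinct}, each product $u_ku_l$ in $Q$ has at least one factor from $u'$. Hence Lemma~\ref{bilinear} gives
\[
\|Q\|_{N(\Omega)}\le C_0\|u'\|_{S(\Omega)}\big(\|u'\|_{S(\Omega)}+\|u''\|_{S(\Omega)}\big).
\]
Combining these three estimates, we find
\[
Y(b)\le Y(b_i)+C_0^3\,Y(b)\big(\eta+2Y(b)\big).
\]
In particular, $Y(b)\le\eta$ implies $Y(b)\le\frac32Y(b_i)$. Since $Y$ is continuous, we conclude that
\begin{equation}\label{double}
Y(b_i)\le\eta/2\quad\Longrightarrow\quad Y(b_{i+1})\le2Y(b_i).
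\end{equation}

\medskip
\noindent\underline{Step 3: The number of strips.}
Let $q_0=\lfloor4M\eta^{-2}\rfloor+1$. As $M\ge1$, we can fix $C_1$ so that $\eps=e^{-C_1M}\le2^{-q_0}\eta$. Then \eqref{double} shows that
\begin{equation}\label{Ybound}
Y(b_i)\le2^i\eps\le\eta\qquad\text{for }0\le i\le\min\{q,q_0\}.
\end{equation}
Suppose that $q>q_0$, and put $\Gamma''=\Gamma'\cap\T_{b_{q_0}}$. By construction, $\|u''\|_{\Gamma''}^2=q_0\eta^2$. By Lemma~\ref{linear}\,(iii), \eqref{small}, and \eqref{Ybound}, we have $\|u'\|_{\Gamma''}\le C_0\eta\le1$.

The segment $\Gamma''$ is parallel to $e_{\sigma-1}$. All components of $u''$ have the same speed, and this speed differs from the slope of $\Gamma''$. They therefore appear with the same nonzero sign in Lemma~\ref{flux}, which gives
\[
q_0\eta^2=\|u''\|_{\Gamma''}^2\le3M+\|u'\|_{\Gamma''}^2\le4M.
\]
This contradicts the definition of $q_0$. Thus $q\le q_0$.

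It follows from \eqref{Ybound} that $\|Q\|_{N(\T)}\le\eta\le1$. We also have $\|u''\|_{\Gamma'}^2\le q_0\eta^2\le4M+1$. By (b), \eqref{side}, and \eqref{small}, we get $\|u\|_{S(\T)}\lesssim M^{1/2}$. Both assertions now follow from \eqref{contain} and Lemma~\ref{linear}\,(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{measure}]
We may assume that $\mu\ne0$. Put $m_i=64^{-i}\mu(\R^2)$ and $\mu_0=\mu$. We define measures $\mu_i\le\mu$ of total mass $m_i$ inductively.

Given $\mu_i$, consider the maximal $\mu_i$-measure of a closed disc of radius $r$. Since $\mu_i$ is finite and absolutely continuous, this maximum is attained and depends continuously on $r$. It tends to $0$ as $r\to0$ and to $m_i$ as $r\to\infty$. Let $r_i>0$ be the least radius at which it equals $m_{i+1}$. Choose a closed disc $D_i$ of radius $r_i$ with $\mu_i(D_i)=m_{i+1}$, and let $\mu_{i+1}$ be the restriction of $\mu_i$ to $D_i$.

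The disc $D_i$ is covered by $64$ discs of radius $r_i/4$. One of them has $\mu_{i+1}$-measure at least $m_{i+2}$, and so
\begin{equation}\label{radii}
r_{i+1}\le r_i/4.
\end{equation}
Each set $D_0\cap\dots\cap D_i$ has positive measure. By compactness, there is a point $O$ which lies in every $D_i$. Put
\[
E_i=\{X:\ r_{i+1}<|X-O|\le2r_i\}.
\]
The measure $\mu_{i+1}$ is carried by $D_i\subset\{|X-O|\le2r_i\}$, and it gives mass at most $m_{i+2}$ to any disc of radius $r_{i+1}$. Hence
\[
\mu(E_i)\ge m_{i+1}-m_{i+2}\ge m_{i+1}/2.
\]

We apply the hypothesis with this center $O$. By \eqref{radii}, an annulus $\mathcal A_k$ cannot meet both $E_i$ and $E_{i'}$ if $i'\ge i+2$. The annuli indexed by $\Lambda$ therefore meet at most $2K$ of the sets $E_i$, and one of $E_0,\dots,E_{2K}$ avoids all of them. This gives $m_{2K+1}/2\le K$, as required.
\end{proof}

\section{Proof of the main theorem}\label{final}

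The $S$ norm of a solution is not small on short time intervals, so the local theory needs the following observation.

\begin{lemm}\label{linearized}
Let $I$ be compact, and let $f$ be a function of the form \eqref{rep} on $I$. For every $\delta>0$ there exists $\tau>0$ such that
\[
\|\D_{t_1}B(f,w)\|_{S(I')}+\|\D_{t_1}(Vw)\|_{S(I')}\le\delta\|w\|_{S(I')}
\]
for all intervals $I'\subset I$ with $|I'|\le\tau$ and all $t_1\in I'$. Moreover, for $t_0\in I$, the operator
\begin{equation}\label{oper}
w\mapsto w-\D_{t_0}\big(B(f,w)+Vw\big)
\end{equation}
is an isomorphism of $Z(I)$.
\end{lemm}

\begin{proof}
Approximate $\varphi$, $G$, $F$ in \eqref{rep} by $C_0^\infty$ functions. By Lemma~\ref{linear}\,(i), this gives $f=f^\flat+f^\sharp$, where $f^\flat$ is bounded and $\|f^\sharp\|_{S(I)}$ is as small as we wish. We estimate $B(f^\sharp,w)$ in $N(I')$ by Lemma~\ref{bilinear}, and $B(f^\flat,w)$ and $Vw$ in $L^1(I';L^2)$. The left side is then at most
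\[
C\big(\|f^\sharp\|_{S(I)}+|I'|\,\|f^\flat\|_{L^\infty}+\|V\|_{L^1(I';L^\infty)}\big)\|w\|_{S(I')}.
\]
This proves the first assertion. For the second, we take $\delta=\frac12$ and invert \eqref{oper} by a Neumann series on finitely many consecutive intervals of length at most $\tau$, starting from $t_0$. The Duhamel term is continuous in $L^2$ by Lemma~\ref{linear}\,(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
\underline{Step 1: Local existence and uniqueness.}
Let $f=U(t-t_0)\varphi$. Then $u=f+w$ is a solution with $u(t_0)=\varphi$ if and only if
\[
w=\D_{t_0}\big(B(f,f)+Vf+2B(f,w)+Vw+B(w,w)\big).
\]
As an interval $I'$ shrinks to $t_0$, the norms $\|B(f,f)\|_{N(I')}$ and $\|Vf\|_{L^1(I';L^2)}$ tend to zero. By Lemmas~\ref{linear}, \ref{bilinear}, and~\ref{linearized}, the right side is a contraction on a small ball of $S(I')$ when $I'$ is short enough. The fixed point lies in $Z(I')$.

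If $u$ and $\widetilde u$ are solutions on $I$ which agree at $t_0$, then $u-\widetilde u$ lies in the kernel of \eqref{oper} with $f=u+\widetilde u$. Hence $u=\widetilde u$.

\medskip
\noindent\underline{Step 2: Global existence and scattering.}
Let $[0,t^*)$ be the maximal forward interval of existence. Suppose that $V\in L^1([0,t^*);L^\infty)$, which is automatic if $t^*<\infty$. By Lemma~\ref{linear}\,(ii), \eqref{cons}, and Gronwall's inequality, there is $M\ge1$ with $\|u(t)\|_{L^2}^2\le M$ on $[0,t^*)$. Choose $t_0<t^*$ so that $F=Vu$ satisfies
\[
\|F\|_{L^1([t_0,t^*);L^2)}\le e^{-CM},
\]
with $C$ as in Proposition~\ref{key}. We apply that proposition on $[t_0,t]$ and let $t\uparrow t^*$. This gives $Q(u)\in N([t_0,t^*))$.

By Lemma~\ref{linear}\,(i) and dominated convergence in $N$, the function $U(-t)u(t)$ has a limit in $L^2$ as $t\uparrow t^*$, and $\|u\|_{S([0,t^*))}<\infty$. If $t^*$ were finite, Step 1 would continue $u$ past $t^*$. Thus $t^*=\infty$, and the same argument proves scattering when $V\in L^1(\R;L^\infty)$. Negative times are treated in the same way.

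If $V=0$, the $L^2$ norm is conserved. Proposition~\ref{key} then applies on every compact interval with $M=1+\|\varphi\|_{L^2}^2$, and Lemma~\ref{linear}\,(i) gives \eqref{bound}.

\medskip
\noindent\underline{Step 3: Dependence on the data and regularity.}
Fix a compact interval $I\ni0$. Let $B$ vary in the Banach space of bounded coefficients which vanish outside the given set of triads, and let $V$ vary in $L^1(I;L^\infty)$. By Lemmas~\ref{linear} and~\ref{bilinear},
\[
\Psi(u;\varphi,B,V)=u-U(t)\varphi-\D_0\big(B(u,u)+Vu\big)
\]
is a continuous polynomial map with values in $Z(I)$. At a solution $u$, its derivative in $u$ is the isomorphism \eqref{oper} with $f=2u$. By the implicit function theorem and uniqueness, the solution is a real analytic $Z(I)$-valued function of $(\varphi,B,V)$ near the given triple. This completes the proof of (i).

For (ii), let $\tau_h$ denote translation in $x$ by $h\in\R^d$. The map $h\mapsto(\tau_h\varphi,\tau_hB,\tau_hV)$ is of class $C^m$, and the corresponding solution is $\tau_hu$. Hence $h\mapsto\tau_hu$ is of class $C^m$ near $h=0$ with values in $C(I;L^2)$. It follows that $u\in C(I;H^m)$.
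\end{proof}

\begin{rem}
In applications, \eqref{three} is posed in a slab $0<z<\ell$ with prescribed incoming waves, as in the one-dimensional problem of \cite{MS13}. Theorem~\ref{thm1} gives global solutions of this problem too. Suppose that all $c_j$ are nonzero, and put $z_j=0$ if $c_j>0$ and $z_j=\ell$ if $c_j<0$. Let $g_j\in L^2((0,\infty)\times\R^2)$ be the boundary value of $u_j$ at $z=z_j$. Set $\gamma=\nu_j=0$ outside the slab, and extend the initial data by
\[
\varphi_j(z_j-c_jt,\cdot)=e^{-ita_j\Delta_y}g_j(t),\qquad t>0,
\]
and by zero on the other side. The extended data lie in $L^2(\R^3)$, and the resulting solution satisfies $u_j(t,z_j,\cdot)=g_j(t)$. Our constants depend on the speeds, so we make no claim about the singular limit studied in \cite{MS13}.
\end{rem}

\begin{rem}
In case (A2), the Duhamel integral at a point of a backward cone of speed $\max_j|v_j|$ involves only values in that cone. The uniqueness argument therefore applies inside the cone. By cutting off the data, we obtain global solutions for all $\varphi\in L^2_{\rm loc}(\R^2)$, and in particular for periodic data. Under the assumptions of Theorem~\ref{thm2}\,(ii), these solutions are smooth in $x$ if $\varphi$ is smooth.
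\end{rem}

\end{document}
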